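\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\meas}{meas}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}

\begin{document}

\title[Denseness for the Hurwitz zeta-function]
{Short proofs of denseness for the Hurwitz zeta-function with algebraic parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mine proved that the values of the Hurwitz zeta-function on a vertical line in the right half of the critical strip approximate a given complex number to a given accuracy, for all but finitely many parameters in certain families of algebraic irrational numbers.
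We derive this from a short compactness argument that uses no algebraic number theory.
A second short argument, based on a Riesz product, shows that there are no exceptional parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Write $s=\sigma+it$, and let $0<\alpha\leq1$.
The Hurwitz zeta-function is the meromorphic continuation of
\[
\zeta(s,\alpha)=\sum_{n=0}^{\infty}\frac{1}{(n+\alpha)^s}\qquad(\sigma>1).
\]
Its values on a vertical line are governed by the multiplicative relations among the numbers $n+\alpha$.
A transcendental $\alpha$ admits no such relation, and the phases $(n+\alpha)^{-it}$ are then modelled by independent random variables, as in Jessen--Wintner \cite{JW}.
For algebraic $\alpha$, the model has to respect whatever relations there are.
Mine \cite{Mine1} built such a model and proved the following two theorems for algebraic $\alpha$.
The proofs below apply to every parameter.

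\begin{theorem}\label{thm:1.1}
For $0<\alpha\leq1$, there are random variables $\X_\alpha(n)$, $n\geq0$, of modulus one such that, for all $N\geq0$ and $e_0,\ldots,e_N\in\mathbb{Z}$,
\begin{equation}\label{eq:moments}
\E\Bigl[\prod_{n=0}^{N}\X_\alpha(n)^{e_n}\Bigr]
=
\begin{cases}
1&\text{if $\prod_{n=0}^{N}(n+\alpha)^{e_n}=1$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

These variables are orthonormal, so for $\sigma>1/2$ the series
\[
\zeta(\sigma,\X_\alpha)=\sum_{n=0}^{\infty}\frac{\X_\alpha(n)}{(n+\alpha)^\sigma}
\]
converges in mean square.
(It also converges almost surely by the Menshov--Rademacher theorem, but we shall not use this.)

\begin{theorem}\label{thm:1.2}
Let $0<\alpha\leq1$ and $\sigma>1/2$.
If $t$ is uniformly distributed on $[0,T]$, then $\zeta(\sigma+it,\alpha)$ converges in law to $\zeta(\sigma,\X_\alpha)$ as $T\to\infty$.
\end{theorem}

For $1/2<\sigma\leq 1$, the denseness problem asks whether
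\begin{equation}\label{eq:dense}
\liminf_{T\to\infty}\frac1T\meas\bigl\{t\in[0,T]\bigm| |\zeta(\sigma+it,\alpha)-z_0|<\epsilon\bigr\}>0
\end{equation}
for every $z_0\in\mathbb{C}$ and $\epsilon>0$.
Inside the critical strip, the rational and transcendental cases follow from the universality theorems in Gonek's thesis \cite{Gonek}.
Let $\mathcal{A}$ be the set of algebraic irrational numbers in $(0,1)$.
For $\alpha\in\mathcal{A}$, Gonek conjectured universality, and partial results are due to Lee--Mishou \cite{LM} and Sourmelidis--Steuding \cite{SS}.

The main theorem of \cite{Mine1} concerns certain infinite families $\mathcal{A}_d\subset\mathcal{A}\cap[1/d,1]$, $d\geq5$, which are recalled in Remark \ref{rem:Ad}.
Given $1/2<\sigma<1$, $z_0$ and $\epsilon$, it asserts \eqref{eq:dense} for every $\alpha\in\mathcal{A}_d$ outside a finite set $\mathcal{E}_d(\sigma,z_0,\epsilon)$.
It is therefore contained in the case $a=1/d$ of the next result.

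\begin{theorem}\label{thm:1.3}
Let $1/2<\sigma\leq1$, $0<a<1$, $z_0\in\mathbb{C}$ and $\epsilon>0$.
Then \eqref{eq:dense} holds for all but finitely many $\alpha\in[a,1]$.
\end{theorem}

The proof takes half a page.
Along any convergent sequence of distinct parameters, the model tends in law to a series with independent terms, and that series has full support.

Since the exceptions may vary with $z_0$ and $\epsilon$, a statement of this kind does not give denseness for any individual $\alpha\in\mathcal{A}$.
A second argument, which does not use Theorem \ref{thm:1.3}, shows that $\mathcal{E}_d$ can be taken to be empty.

\begin{theorem}\label{thm:1.4}
Let $\alpha\in\mathcal{A}$ and $1/2<\sigma\leq1$.
Then \eqref{eq:dense} holds for every $z_0\in\mathbb{C}$ and $\epsilon>0$.
In particular, $\{\zeta(\sigma+it,\alpha)\mid t\in\mathbb{R}\}$ is dense in $\mathbb{C}$.
\end{theorem}

\begin{remark}
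The closest earlier work is \cite{Mine1} and its sequel \cite{Mine2}.
The sequel approximates analytic functions, and hence values, for all but finitely many $\alpha\in\mathcal{A}$ near a given point of $(0,1)$.
Two ideas behind Theorem \ref{thm:1.3} come from these papers: a fixed relation holds for only finitely many $\alpha$, and $\X_\alpha$ should be compared with an independent sequence.
Both papers estimate the mean square of the tail of the series on an event that confines the first phases to short arcs.
The proof in \cite{Mine1} uses Vaaler's polynomials for this, and it also needs a uniform weighted version of a lemma of Cassels \cite{Cassels}.
We pass to the limit in $\alpha$ first.
The tail is then exactly independent of the first terms, and these steps are no longer needed.
\end{remark}

\begin{remark}
For $\sigma<1$, Theorem \ref{thm:1.4} is posed as an open problem in \cite{Mine1}, and we know of no earlier complete proof.
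Righetti's preprint \cite{Righetti} announced Gonek's full conjecture, by prescribing phases on a multiplicatively independent subfamily of the $n+\alpha$.
The later papers \cite{Mine1,Mine2} treat the conjecture as open, and we do not prove it here.
We also use an independent subfamily.
The difficulty is that acting on its phases disturbs the other terms, and Proposition \ref{prop:shift} controls this disturbance.
\end{remark}

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:2} proves Theorems \ref{thm:1.1} and \ref{thm:1.2}.
\item Section \ref{sec:3} proves Theorem \ref{thm:1.3}. At that point all three theorems of \cite{Mine1} have been recovered.
\item Sections \ref{sec:4} and \ref{sec:5} serve only to remove the exceptions. The former contains two arithmetic lemmas, and the latter proves Theorem \ref{thm:1.4}.
\end{itemize}

\section{The random variables and the limit theorem}\label{sec:2}
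We follow the classical practice of viewing a Dirichlet series on the dual of the group generated by its frequencies; see Helson \cite{Helson}.

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Let $\Gamma\subset\mathbb{R}_{>0}$ be the multiplicative group generated by the numbers $n+\alpha$, $n\geq0$.
Let $\Omega$ be the compact group of all homomorphisms $\chi$ from $\Gamma$ to the unit circle, and let $\PP$ be its Haar probability measure.
Put $\X_\alpha(n)=\chi(n+\alpha)$.
If $\gamma\in\Gamma\setminus\{1\}$, then $\chi_0(\gamma)\neq1$ for some $\chi_0\in\Omega$ of the form $x\mapsto x^{it}$.
Invariance of $\PP$ gives $\E[\chi(\gamma)]=\chi_0(\gamma)\E[\chi(\gamma)]$, so $\E[\chi(\gamma)]=0$.
This proves \eqref{eq:moments}.
\end{proof}

Fix $\sigma>1/2$, and let $\zeta_N(\sigma,\X_\alpha)$ be the sum of the terms of $\zeta(\sigma,\X_\alpha)$ with $n\leq N$.
By orthonormality,
\begin{equation}\label{eq:tail}
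\E\bigl[|\zeta(\sigma,\X_\alpha)-\zeta_N(\sigma,\X_\alpha)|^2\bigr]\leq r_N:=\sum_{n>N}n^{-2\sigma}.
\end{equation}
Here $r_N$ is independent of $\alpha$ and tends to $0$.
The following standard truncation principle will be applied twice, first as $T$ varies and then as $\alpha$ varies.

\begin{lemma}\label{lem:conv}
Let $\alpha_k\to\beta$ in $(0,1]$, and let $\Y(n)$, $n\geq0$, be orthonormal random variables of modulus one.
For each $k$, let $Z_k,\Y_k(0),\Y_k(1),\ldots$ be random variables on a common space, with $|\Y_k(n)|=1$.
Suppose that
\begin{itemize}
\item[(i)] $\E[\prod_{n=0}^N\Y_k(n)^{e_n}]\to\E[\prod_{n=0}^N\Y(n)^{e_n}]$ for all $N$ and $e_0,\ldots,e_N\in\mathbb{Z}$;
\item[(ii)] $\lim_{N\to\infty}\limsup_{k\to\infty}\E[|Z_k-\sum_{n=0}^N\Y_k(n)(n+\alpha_k)^{-\sigma}|^2]=0$.
\end{itemize}
Then $Z_k$ converges in law to $Z=\sum_{n=0}^\infty\Y(n)(n+\beta)^{-\sigma}$.
\end{lemma}

\begin{proof}
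It suffices to show that $\E[F(Z_k)]\to\E[F(Z)]$ for every bounded Lipschitz function $F$ on $\mathbb{C}$.
Continuous functions on a torus are uniform limits of trigonometric polynomials, so (i) gives
\[
\E\Bigl[F\Bigl(\sum_{n=0}^N\frac{\Y_k(n)}{(n+\beta)^\sigma}\Bigr)\Bigr]
\longrightarrow
\E\Bigl[F\Bigl(\sum_{n=0}^N\frac{\Y(n)}{(n+\beta)^\sigma}\Bigr)\Bigr]
\qquad(k\to\infty)
\]
for each $N$.
Replacing $\beta$ by $\alpha_k$ changes the left side by $o(1)$.
Now let $N\to\infty$, using (ii) on the left and the mean square convergence of $Z$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
We may take $t$ uniform on $[2\pi,T]$, where $T=T_k\to\infty$.
Apply Lemma \ref{lem:conv} with $\alpha_k=\alpha$, $Z_k=\zeta(\sigma+it,\alpha)$, $\Y_k(n)=(n+\alpha)^{-it}$ and $\Y=\X_\alpha$.
Condition (i) holds because the mean of $\gamma^{-it}$ tends to $0$ for each positive $\gamma\neq1$.
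For $\sigma>1$, condition (ii) follows from absolute convergence.
For $1/2<\sigma\leq1$, we use the approximation \cite[p.~78, Theorem 1]{KV}
\[
\zeta(s,\alpha)=\sum_{0\leq n\leq T}\frac1{(n+\alpha)^s}+\frac{T^{1-s}}{s-1}+O(T^{-\sigma})
\qquad(2\pi\leq t\leq T),
\]
whose last two terms have mean square $O(T^{1-2\sigma})$.
The mean value theorem \cite[Corollary 2]{MV} gives
\[
\int_0^T\Bigl|\sum_n b_ne^{-i\lambda_nt}\Bigr|^2dt\ll(T+\delta^{-1})\sum_n|b_n|^2
\]
whenever the real numbers $\lambda_n$ are at least $\delta$ apart.
For $\lambda_n=\log(n+\alpha)$ with $N<n\leq T$, we can take $\delta=1/(T+1)$.
Hence the upper limit in (ii) is $O(r_N)$.
\end{proof}

By the portmanteau theorem, if $Z_k\to Z$ in law and $U$ is open, then $\liminf\PP(Z_k\in U)\geq\PP(Z\in U)$.
Thus Theorem \ref{thm:1.2} reduces \eqref{eq:dense} to
\begin{equation}\label{eq:goal}
\PP\bigl(|\zeta(\sigma,\X_\alpha)-z_0|<\epsilon\bigr)>0.
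\end{equation}

\section{Proof of Theorem \ref{thm:1.3}}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:1.3}]
Suppose that \eqref{eq:goal} fails for distinct $\alpha_1,\alpha_2,\ldots\in[a,1]$.
Passing to a subsequence, we may assume that $\alpha_k\to\beta\in[a,1]$.

If the integers $e_0,\ldots,e_N$ are not all zero, then $\prod_{n=0}^N(n+x)^{e_n}$ is a non-constant rational function of $x$, so it takes the value $1$ only finitely often.
The corresponding moment \eqref{eq:moments} of $\X_{\alpha_k}$ therefore vanishes for all large $k$.
In other words, the moments of $\X_{\alpha_k}$ tend to those of independent variables $\Y(n)$ that are uniform on the unit circle.
By \eqref{eq:tail} and Lemma \ref{lem:conv}, $\zeta(\sigma,\X_{\alpha_k})$ converges in law to
\[
Z=\sum_{n=0}^\infty b_n\Y(n),\qquad b_n=(n+\beta)^{-\sigma}.
\]
The portmanteau theorem now gives $\PP(|Z-z_0|<\epsilon)=0$.

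On the other hand, the $b_n$ are bounded and $\sum b_n=\infty$.
Choose $N$ so large that $r_N<\epsilon^2/4$ and that none of $|z_0|,b_0,\ldots,b_N$ exceeds the sum of the others.
These numbers are then the side lengths of a closed, possibly degenerate, plane polygon.
Rotating it, we obtain $z_0=\sum_{n=0}^Nb_ny_n$ with $|y_n|=1$.
The two events
\[
\Bigl|\sum_{n=0}^Nb_n\Y(n)-z_0\Bigr|<\frac\epsilon2
\qquad\text{and}\qquad
\Bigl|\sum_{n>N}b_n\Y(n)\Bigr|<\frac\epsilon2
\]
are independent.
The first has positive probability, since it occurs whenever $(\Y(0),\ldots,\Y(N))$ is close enough to $(y_0,\ldots,y_N)$.
The second has probability at least $1-4r_N/\epsilon^2>0$ by Chebyshev's inequality.
Hence $\PP(|Z-z_0|<\epsilon)>0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:Ad}
In \cite[Section 4.1]{Mine1}, $\mathcal{A}_d$ is the set of $\alpha\in\mathcal{A}$ with $\mathfrak{f}(\alpha)\leq d$, where $\mathfrak{f}(\alpha)$ is the maximum of $\alpha^{-1}$ and five algebraic invariants.
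The bound $\alpha^{-1}\leq d$ is all that Theorem \ref{thm:1.3} requires.

Mine's theorem also says that $\mathcal{A}_d$ is infinite for $d\geq5$, and we recall his example.
For quadratic $\alpha$, put $K=\mathbb{Q}(\alpha)$, let $c$ be the least positive integer with $\theta=c\alpha\in\mathcal{O}_K$, and denote conjugation by a prime.
The five invariants are then
\[
[\mathcal{O}_K:\mathbb{Z}[\theta]],\quad
|\mathrm{N}_{K/\mathbb{Q}}(\theta-\theta')|,\quad
|\operatorname{disc}K|,\quad
[K:\mathbb{Q}],\quad
\max\{|\alpha|,|\alpha'|\}.
\]
Take $\alpha=1/2+\sqrt5/(4n+2)\in(1/2,1)$ with $n\geq1$.
Then $c=2n+1$ and $\theta=n+(1+\sqrt5)/2$, so the invariants are $1,5,5,2,\alpha$.
Thus $\mathfrak{f}(\alpha)=5$ for every $n\geq1$.
\end{remark}

\section{Multiplicative relations and a weak Cassels lemma}\label{sec:4}
From now on we fix $\alpha\in\mathcal{A}$ and write $x_n=n+\alpha$.
Implied constants may depend on $\alpha$.
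The first lemma excludes short relations; its part (i) is the case of two factors in Heap--Sahay--Wooley \cite[Theorem 1.1]{HSW}.

\begin{lemma}\label{lem:short}
\textup{(i)} A quotient $x_m/x_n$ with $m\neq n$ determines the pair $(m,n)$.

\textup{(ii)} There is an integer $N_0\geq0$ such that no $x_m$ is a product of two or three elements of $\{x_n\mid n>N_0\}$, repetitions being allowed.
\end{lemma}

\begin{proof}
If $x_m/x_n=x_k/x_\ell$, then $(m-n)(\ell+\alpha)=(k-\ell)(n+\alpha)$.
Since $\alpha$ is irrational, $m-n=k-\ell$.
If $m\neq n$, it follows that $\ell=n$ and $k=m$.

For (ii), let $\alpha+\delta$ be a conjugate of $\alpha$ with $\delta\neq0$.
The corresponding embedding sends every $x_n$ to $x_n+\delta$.
Apply it to a relation $x_m=uv$ or $x_m=uvw$, subtract the original relation, and divide by $\delta$.
The result is
\[
1=u+v+\delta\qquad\text{or}\qquad 1=uv+vw+wu+\delta(u+v+w)+\delta^2 .
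\]
Since $uv+vw+wu\geq\min\{u,v,w\}(u+v+w)$, neither equation can hold when all the factors are large in terms of $\delta$.
\end{proof}

Let $\mathcal{K}$ be the set of $n\geq0$ for which $\log x_n$ is not in the $\mathbb{Q}$-span of the numbers $\log x_m$ with $0\leq m<n$.
Cassels \cite{Cassels} and Mine \cite{Mine1} need an independent subfamily of proportion greater than $1/2$.
Any positive proportion suffices here, and that follows from Chebyshev's method in the form given by Nagell \cite{Nagell}.

We quote two classical facts from \cite{Nagell}, which come from Hensel lifting and the prime ideal theorem respectively.
If $f\in\mathbb{Z}[X]$ is non-constant, primitive and irreducible, and $\rho(m)$ is the number of its roots modulo $m$, then
\begin{equation}\label{eq:nagell}
\rho(p^j)\ll_f1\quad\text{for all prime powers $p^j$},
\qquad
\sum_{p\leq N}\frac{\rho(p)\log p}{p}=\log N+O_f(1).
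\end{equation}

\begin{lemma}\label{lem:rank}
For all large $N$, we have $\#(\mathcal{K}\cap[0,N])\gg N$.
\end{lemma}

\begin{proof}
Let $f\in\mathbb{Z}[X]$ be the primitive irreducible polynomial with root $-\alpha$ and leading coefficient $b>0$, and let $g\geq2$ be its degree.
Then $f(n)=b\,\mathrm{N}_{\mathbb{Q}(\alpha)/\mathbb{Q}}(x_n)\neq0$.
Assume that $N>b$, and write $v_p$ for the $p$-adic valuation.

At most $\rho(p^j)(N/p^j+1)$ of the integers $f(1),\ldots,f(N)$ are divisible by $p^j$, and none is unless $j\ll\log N/\log p$.
By \eqref{eq:nagell} and $\pi(N)\ll N/\log N$,
\begin{align*}
\sum_{p\leq N}\sum_{n=1}^Nv_p(f(n))\log p
&\leq\sum_{p\leq N}\Bigl(\frac{N\rho(p)\log p}{p}+O\Bigl(\frac{N\log p}{p^2}+\log N\Bigr)\Bigr)\\
&=N\log N+O(N).
\end{align*}
However, $\sum_{n=1}^N\log|f(n)|=gN\log N+O(N)$, and each summand is $O(\log N)$.
Since $g\geq2$, there are $\gg N$ integers $1\leq n\leq N$ for which $f(n)$ has a prime factor greater than $N$.

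Consider the matrix $(v_p(f(n)))$ with rows $1\leq n\leq N$ and columns $p>N$.
It has $\gg N$ non-zero rows.
Each column has at most $g$ non-zero entries, because $f$ has at most $g$ roots modulo $p$.
A set of columns spanning the column space must have a non-zero entry in every non-zero row, so the rank is $\gg N$.
On taking norms, any relation $\prod_{n=1}^N x_n^{e_n}=1$ gives a linear relation among the rows with the same coefficients $e_n$.
Hence the $\mathbb{Q}$-span of $\log x_0,\ldots,\log x_N$ has dimension $\gg N$.
This dimension equals $\#(\mathcal{K}\cap[0,N])$.
\end{proof}

\section{Proof of Theorem \ref{thm:1.4}}\label{sec:5}

\subsection{A weighted expectation}
Fix $1/2<\sigma\leq1$, and put
\[
a_n=x_n^{-\sigma},\qquad W_N=\sum_{n>N}a_n\X_\alpha(n).
\]
We use a Riesz product \cite{Riesz} to move the tail $W_N$ close to a prescribed point, without changing the law of the earlier terms.

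\begin{proposition}\label{prop:shift}
Let $N\geq N_0$ and $w\in\mathbb{C}$.
There is a probability measure $\QQ$ on $\Omega$, with bounded density relative to $\PP$, such that $\zeta_N(\sigma,\X_\alpha)$ has the same law under $\QQ$ as under $\PP$, and
\[
\E_\QQ\bigl[|W_N-w|^2\bigr]\leq2r_N.
\]
\end{proposition}

\begin{proof}
In this proof $p$ and $q$ are real exponents with $1/\sigma<p<2$ and $1/p+1/q=1$.
Implied constants may depend on $\alpha,\sigma,N,w$, but not on $p$.
Put
\[
A=\Bigl(\sum_{j=1}^\infty j^{-\sigma p}\Bigr)^{1/p}.
\]
Then $\sum_{n>N}a_n^p\leq A^p$, and $A\to\infty$ as $p\downarrow1/\sigma$.
By Lemma \ref{lem:rank}, the $j$-th element of $\mathcal{K}\cap(N,\infty)$ is $O(j)$.
For each $p$ we can therefore choose a finite set $S\subset\mathcal{K}\cap(N,\infty)$ with
\[
B:=\Bigl(\sum_{n\in S}a_n^p\Bigr)^{1/p}\gg A.
\]
Define $c_n=w\,a_n^{p-1}B^{-p}$ for $n\in S$.
Since $(p-1)q=p$,
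\begin{equation}\label{eq:c}
\sum_{n\in S}a_nc_n=w,
\qquad
\eta:=2\Bigl(\sum_{n\in S}|c_n|^q\Bigr)^{1/q}=\frac{2|w|}{B}\ll\frac1A.
\end{equation}
Take $p$ so close to $1/\sigma$ that $\eta\leq1/2$.
Then $|c_n|\leq1/4$, and
\[
d\QQ=\prod_{n\in S}\bigl(1+c_n\overline{\X_\alpha(n)}+\overline{c_n}\,\X_\alpha(n)\bigr)\,d\PP
\]
is a positive measure with bounded density.

We next compute its Fourier coefficients $h(\gamma)=\int_\Omega\chi(\gamma)\,d\QQ$ for $\gamma\in\Gamma$.
Say that $\gamma$ has \emph{length} $k$ if $\gamma=\prod_{n\in S}x_n^{e_n}$ with $e_n\in\{0,\pm1\}$ and exactly $k$ non-zero exponents.
Such a representation is unique, because $S\subset\mathcal{K}$.
Expanding the product and using \eqref{eq:moments}, we find
\[
h(\gamma)=\prod_{e_n=1}c_n\prod_{e_n=-1}\overline{c_n}
\]
for these $\gamma$, and $h(\gamma)=0$ for all others.
In particular $h(1)=1$, so $\QQ$ is a probability measure.

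No $\gamma$ of positive length lies in the group generated by $x_0,\ldots,x_N$, since otherwise the largest $n$ with $e_n\neq0$ would not belong to $\mathcal{K}$.
The vector $(\X_\alpha(0),\ldots,\X_\alpha(N))$ thus has the same moments, and hence the same law, under $\QQ$ and $\PP$.

The sum of $|h(\gamma)|^q$ over the $\gamma$ of length $k$ is at most $(2\sum_{n\in S}|c_n|^q)^k\leq\eta^{qk}$.
Summing a geometric series, we obtain
\begin{equation}\label{eq:h}
\Bigl(\sum_{\operatorname{length}(\gamma)\geq k}|h(\gamma)|^q\Bigr)^{1/q}\leq2\eta^k.
\end{equation}

As the density is bounded, the series $W_N$ converges in $L^2(\QQ)$, and its first two moments can be computed term by term.
For $n>N$ we have $x_n>1$, so $x_n$ never has length $0$, and it has length $1$ exactly when $n\in S$.
By \eqref{eq:c}, \eqref{eq:h} and H\"older's inequality,
\begin{equation}\label{eq:first}
\E_\QQ[W_N]=\sum_{n>N}a_nh(x_n)=w+O(A\eta^2)=w+O(1/A).
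\end{equation}
The second moment is
\[
\E_\QQ\bigl[|W_N|^2\bigr]=\sum_{n>N}a_n^2+\sum_{\substack{m,n>N\\ m\neq n}}a_ma_n\,h(x_m/x_n).
\]
By Lemma \ref{lem:short}\,(ii), no quotient in the last sum equals $x_k^{\pm1}$ or $(x_kx_\ell)^{\pm1}$ with $k,\ell\in S$.
By Lemma \ref{lem:short}\,(i), it equals $x_k/x_\ell$ only if $(m,n)=(k,\ell)$.
The quotients of length at most $2$ therefore contribute exactly
\[
\sum_{\substack{m,n\in S\\ m\neq n}}a_ma_nc_m\overline{c_n}=|w|^2-\sum_{n\in S}|a_nc_n|^2\leq|w|^2.
\]
The quotients are distinct by Lemma \ref{lem:short}\,(i).
So H\"older's inequality and \eqref{eq:h} bound the contribution of those of length at least $3$ by
\[
\Bigl(\sum_{m,n>N}a_m^pa_n^p\Bigr)^{1/p}\cdot2\eta^3\leq2A^2\eta^3\ll1/A.
\]
Combining these estimates with \eqref{eq:first}, we get
\[
\E_\QQ\bigl[|W_N-w|^2\bigr]
=\E_\QQ\bigl[|W_N|^2\bigr]-2\RE\bigl(\overline{w}\,\E_\QQ[W_N]\bigr)+|w|^2
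\leq r_N+O(1/A).
\]
This is at most $2r_N$ when $p$ is close enough to $1/\sigma$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:1.4}]
Countably many open discs of radius $\epsilon/4$ cover $\mathbb{C}$, so there is a point $w_0$ with
\[
2\lambda:=\PP\bigl(|\zeta(\sigma,\X_\alpha)-w_0|<\epsilon/4\bigr)>0.
\]
Choose $N\geq N_0$ with $16r_N/\epsilon^2<\lambda$.
Then $\PP(|W_N|\geq\epsilon/4)<\lambda$ by \eqref{eq:tail}.
Let $\QQ$ be the measure of Proposition \ref{prop:shift} for $w=z_0-w_0$.
We have
\[
\QQ\bigl(|\zeta_N(\sigma,\X_\alpha)-w_0|<\epsilon/2\bigr)
=\PP\bigl(|\zeta_N(\sigma,\X_\alpha)-w_0|<\epsilon/2\bigr)>\lambda,
\]
while Chebyshev's inequality gives
\[
\QQ\bigl(|W_N-w|\geq\epsilon/2\bigr)\leq8r_N/\epsilon^2<\lambda.
\]
Hence $\QQ(|\zeta(\sigma,\X_\alpha)-z_0|<\epsilon)>0$.
Since $\QQ$ is absolutely continuous with respect to $\PP$, this proves \eqref{eq:goal}, and \eqref{eq:dense} follows.
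\end{proof}

\end{document}
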